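# One-bubble stability for the Escobar functional via a virial identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Sarkar proved sharp stability estimates for almost critical points of the Escobar functional near a bubble at a non-umbilic boundary point, in dimensions $n\ge5$. We give a short, self-contained proof of their theorem, including sharpness, and make the main estimate two-sided. The key step is a virial identity: to leading order, the derivative of the energy under dilation of the corrected bubble is twice its difference from the hemisphere value. The problem thus reduces to evaluating one classical test function.

## 1. Introduction

### Setting and result

Let $(M^n,g)$, $n\ge5$, be a smooth compact manifold with nonempty boundary of mean curvature $H_g=0$. Let $A(x)$ be the second fundamental form at $x\in\partial M$. It is trace-free, so $x$ is non-umbilic exactly when $A(x)\ne0$. Put
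$$\alpha=\frac{n-2}2,\qquad q=\frac{2(n-1)}{n-2},\qquad c_n=\frac{n-2}{4(n-1)},$$
$$E(f,h)=\int_M\langle\nabla f,\nabla h\rangle+c_n\,\mathrm{Scal}_g\,fh .$$
For any bilinear form $F$ we write $F(f)=F(f,f)$. As in [MS], we assume that $E$ is coercive on $H^1(M)$, and we measure distances in the norm $\|f\|=E(f)^{1/2}$. Let $|f|_q$ be the $L^q$ norm on the boundary, and set
$$J(u)=E(u)/|u|_q^2,\qquad \mathcal S=\{u\in H^1(M):|u|_q=1\},\qquad r(u)=\|\mathrm{grad}_{\mathcal S}J(u)\|.$$
Let $S$ be the sharp half-space trace constant, which is also the infimum of $J$ on the round hemisphere.

Fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a point near $\partial M$, let $t$ be its distance to $\partial M$, and let $d$ be the distance in $\partial M$ from its foot point to $x$. The *standard bubble* $V=V_{x,\varepsilon}\in\mathcal S$ is the positive multiple of
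$$\eta\big(\varepsilon^{-1/4}\sqrt{d^2+t^2}\big)\,\big(d^2+(\varepsilon+t)^2\big)^{-\alpha}.$$
This is the bubble $\mathcal U_{x,\varepsilon}$ of [MS], where the cutoff is further required to be an $(n-2)$-th power. Put $Z_0=\varepsilon\partial_\varepsilon V$ and $Z_a=\varepsilon\partial_{x^a}V$ for $1\le a\le n-1$, and define
$$X=X_{x,\varepsilon}=\Big\{h:\ \int_{\partial M}V^{q-1}h=0,\ \ E(Z_j,h)=0\ \ (0\le j<n)\Big\},\qquad \mathrm{ret}(v)=\frac{V+v}{|V+v|_q}.$$
The function $J(\mathrm{ret}(v))=J(V+v)$ has a unique small critical point $w$ in $X$ (Lemma 3). The *corrected bubble* is $\Phi=\Phi(x,\varepsilon)=\mathrm{ret}(w)$. Let $\mathcal B_0=\{\pm V_{x,\varepsilon}\}$ and $\mathcal B_{\rm LS}=\{\pm\Phi(x,\varepsilon)\}$, where $x\in\partial M$ and $\varepsilon$ lies below a fixed small threshold.

**Theorem 1.** *Let $K\subset\partial M$ be compact with $\inf_K|A|>0$. There are $\rho,\varepsilon_0,C>0$ such that every*
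$$u=\sigma\,\mathrm{ret}(v),\qquad v\in X_{x,\varepsilon},\quad\|v\|<\rho,\quad x\in K,\quad0<\varepsilon<\varepsilon_0,\quad\sigma=\pm1,$$
*satisfies (a) and (b). No sign condition is imposed on $u$.*

**(a)** $C^{-1}r(u)\le\|u-\sigma\Phi(x,\varepsilon)\|+\varepsilon^2\le C\,r(u)$. *In particular, $\mathrm{dist}(u,\mathcal B_{\rm LS})\le C\,r(u)$.*

**(b)** $\mathrm{dist}(u,\mathcal B_0)\le C\,r(u)^{1/2}$. *If $J(u)\ge S$, then $\mathrm{dist}(u,\mathcal B_0)\le C\,r(u)$.*

*Both exponents in (b) are optimal at every non-umbilic point $x$:*

**(c)** *As $\varepsilon\to0$, we have $J(\Phi)<S$, $r(\Phi)\asymp\varepsilon^2$ and $\mathrm{dist}(\Phi,\mathcal B_0)\asymp\varepsilon$. There are also $v_\varepsilon\in X_{x,\varepsilon}$ with $\|v_\varepsilon\|\to0$ such that $u_\varepsilon=\mathrm{ret}(v_\varepsilon)$ satisfies $J(u_\varepsilon)\ge S$ and $r(u_\varepsilon)\asymp\mathrm{dist}(u_\varepsilon,\mathcal B_0)\asymp\varepsilon$.*

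### Previous work

Sharp stability for almost critical points is known for the Euclidean Sobolev inequality [CFM, FG, DSW], the flat trace inequality [ZZZ], and closed manifolds [CK]. That a non-umbilic point forces $\inf J<S$ is due to Escobar [E2, E3] and Marques [Ma]. For exact positive solutions, blow-up at non-umbilic points is excluded by Pohozaev identities and pointwise estimates in [Al, KMW]; see also [GKMW]. A Lyapunov–Schmidt reduction at such points, for $n\ge7$, appears in [GMP].

Theorem 1 is the main stability theorem of Mukherjee and Sarkar [MS, Theorem 1], with two additions: the left inequality in (a), and the free choice of centre in (c). Theirs is the only earlier proof I know. It differentiates the reduced energy $J(\Phi(x,\varepsilon))$ in $\varepsilon$, using:

- a bubble expansion from the companion paper [MS2];
- convergence of the inverse linearized operators, and evaluation of the limit by a Gegenbauer series;
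- estimates for the scale derivatives of the projections, inverses and nonlinear remainders;
- weighted $H^2$ estimates for the limiting corrector;
- for sharpness, a modulation theorem and an optimization over the centre.

### What is new

Our proof of Theorem 1 uses none of these inputs. It never identifies $w$, never differentiates $w$ in the parameters, and needs no elliptic regularity.

The idea is as follows. After rescaling, $J(V+v)-S$ is approximately $\varepsilon^2E_2(U)+2\varepsilon E_1(U,v)+B(v)$, where $U$ is the flat bubble and $B$ is a quadratic form. Dilating the *whole* function $V+v$ changes only $\varepsilon$, so the logarithmic derivative is $2\varepsilon^2E_2(U)+2\varepsilon E_1(U,v)$. At the minimizer $B(w)=-\varepsilon E_1(U,w)$, so this derivative is twice the value. An upper bound for the energy therefore gives a lower bound for the gradient.

Lemmas 4 and 5 make this rigorous in $H^1$. Sections 2–6 prove Theorem 1. The only special facts quoted are the value of $S$ and the Steklov spectrum of the ball.

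Several ingredients are borrowed. The test function is Marques's [Ma]. The link between Pohozaev identities and second variations of the energy is familiar from [KMS, GKMW]. Pohozaev identities are used to control Lagrange multipliers in [PWY]. The penalization in Lemma 4 is the augmented Lagrangian of [He].

Section 7 is not needed for Theorem 1. It recovers the exact coefficient of [MS, Theorem 2] from a closed formula for the corrector. We do not treat the compactness and fourth-order theorems of [MS].

## 2. Preliminaries

Until Section 6, $x\in\partial M$ is arbitrary and $\varepsilon$ is small. All constants and error terms are uniform in $x$. The indices $a,b$ run from $1$ to $n-1$ and are summed when repeated.

**The quotient.** $J$ is even and $0$-homogeneous. Since $q>2$, it is $C^2$, and $D^2J$ is bounded and uniformly continuous on bounded subsets of $\{|u|_q\ge\frac12\}$. For $u\in\mathcal S$,
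$$DJ(u)h=2E(u,h)-2J(u)\int_{\partial M}|u|^{q-2}uh. \tag{1}$$
We have $DJ(u)u=0$, and $h\mapsto h-u\int_{\partial M}|u|^{q-2}uh$ projects onto $T_u\mathcal S$. Hence $r(u)\asymp\|DJ(u)\|$ on bounded subsets of $\mathcal S$. For $h\in X$,
$$\tfrac12D^2J(V)[h,h]=\|h\|^2-(q-1)J(V)\int_{\partial M}V^{q-2}h^2. \tag{2}$$

**The flat model.** On $\mathbb H=\{z=(z',t):t\ge0\}$ put
$$E_0(f,h)=\int\nabla f\cdot\nabla h,\qquad s=|z'|^2+(1+t)^2,\qquad U=\gamma s^{-\alpha},$$
where $\gamma>0$ is chosen so that $|U|_q=1$. By [E1, Be], $U$ is an extremal of the trace inequality. Thus $E_0(U,h)=S\int_{\partial\mathbb H}U^{q-1}h$ for all $h\in\dot H^1(\mathbb H)$.

Write $f_\varepsilon=\varepsilon^{-\alpha}f(\cdot/\varepsilon)$ for functions on $\mathbb H$, and set
$$\Gamma_0=-(\alpha+z\cdot\nabla),\qquad\Gamma_a=-\varepsilon\partial_a,\qquad\Gamma_n=1,\qquad\zeta_j=\Gamma_jU_\varepsilon .$$
The Gram matrix $N=(E_0(\zeta_i,\zeta_j))_{0\le i,j\le n}$ is invertible and independent of $\varepsilon$.

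The metric $U_\varepsilon^{4/(n-2)}|dz|^2$ is that of a Euclidean ball minus a boundary point. Writing $f=U_\varepsilon\varphi$ turns the eigenvalue problem for $E_0(f)$ relative to $S\int_{\partial\mathbb H}U_\varepsilon^{q-2}f^2$ into the Steklov problem on that ball. The eigenvalues are therefore $1+l/\alpha$, $l=0,1,2,\dots$. The modes with $l\le1$ are spanned by the $\zeta_j$. Since $(q-1)/(1+2/\alpha)=n/(n+2)$,
$$(q-1)S\int_{\partial\mathbb H}U_\varepsilon^{q-2}f^2\le\frac n{n+2}E_0(f)+C\sum_{j=0}^nE_0(\zeta_j,f)^2. \tag{3}$$

**Coordinates.** Let $y$ be normal coordinates at $x$ for the boundary metric $\bar g$. We use them to define the $Z_a$; the space $X$ does not depend on this choice. Put $z_1=\int_0^{y_1}\sqrt{\det\bar g}\,dy_1$ and $z_a=y_a$ for $a>1$. Then $z'=y+O(|y|^3)$, and the boundary measure is exactly $dz'$.

In the chart $z=(z',t)$ we have $g=dt^2+g_{ab}dz_adz_b$. The density $\mu=\sqrt{\det g}$ satisfies $\mu=1$ on $\{t=0\}$, and $\partial_t\mu=0$ there because $H_g=0$. Hence
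$$g^{ab}=\delta_{ab}+2tA_{ab}+G_{ab}(z)+O(|z|^3),\qquad\mu=1+\tfrac12\beta t^2+O(|z|^3), \tag{4}$$
where $A=A(x)$, $\beta\in\mathbb R$, and the $G_{ab}$ are homogeneous quadratic polynomials. The corresponding terms of $E$ are
$$E_1(f,h)=2\int tA_{ab}\,\partial_af\,\partial_bh,$$
$$E_2(f,h)=\int G_{ab}\,\partial_af\,\partial_bh+\tfrac12\beta t^2\,\nabla f\cdot\nabla h+c_n\mathrm{Scal}_g(x)\,fh .$$
Functions supported in the chart are regarded as functions on both $M$ and $\mathbb H$. Fix a smooth cutoff $\chi$ supported in the chart and equal to $1$ on a fixed half-ball $\{|z|\le r_0\}$.

**Weights.** Let $\omega=\varepsilon+|z|$ on $\mathbb H$ and $\omega=\varepsilon+\mathrm{dist}(x,\cdot)$ on $M$. On either space put
$$[f]_k=\big\|\omega^k|\nabla f|+\omega^{k-1}|f|\big\|_{L^2}.$$
By Hardy's inequality, $[f]_0\asymp\|f\|$ on $M$ and $[f]_0^2\asymp E_0(f)$ on $\mathbb H$.

Say that a form $F$ has *weight $k$* if $|F(f,h)|\le C[f]_i[h]_j$ whenever $i+j=k$. Then $E_k$ has weight $k$. By (4), for $k=1,2,3$ the remainder $E-E_0-\dots-E_{k-1}$ has weight $k$ when one argument is supported in the chart.

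**Lemma 1.** *Put $Z_n=V$. The functions $Z_j$ and $\varepsilon\partial_\varepsilon Z_j$, $0\le j\le n$, are smooth, are supported in $\{|z|\le3\varepsilon^{1/4}\}$, and satisfy*
$$|\nabla^kf|\le C\varepsilon^\alpha\omega^{2-n-k}\qquad(k=0,1,2). \tag{5}$$
*Moreover,*
$$[Z_j]_1=O(\varepsilon),\qquad[V]_2+[V-U_\varepsilon]_0+[V-U_\varepsilon]_1=o(\varepsilon),\qquad[Z_j-\zeta_j]_0+[\Gamma_jV-\zeta_j]_0=o(1).$$

*Proof.* If $f$ satisfies (5), the contribution of a shell to $[f]_k^2$ is at most $C\varepsilon^{n-2}\int\omega^{2k+1-n}d\omega$, taken over that shell. Since $n\ge5$, this gives:

- $[f]_1=O(\varepsilon)$;
- $[f]_2=O(\varepsilon^{3/2})$ on the chart;
- a contribution $O(\varepsilon^{9/8})$ to $[f]_0+[f]_1$ from $\{|z|\ge\frac12\varepsilon^{1/4}\}$.

The function $d^2$ is smooth in the centre and the foot point. It satisfies $d^2=|z'|^2+O(|z'|^4)$ and $\partial_{x^a}d^2=-2y_a=-2z_a+O(|z'|^3)$. So $V^\circ=\gamma\varepsilon^\alpha(d^2+(\varepsilon+t)^2)^{-\alpha}$ differs from $U_\varepsilon$ by a function satisfying (5) with an extra factor $\omega^2$. The same holds for $\Gamma_jV^\circ-\zeta_j$, for $\varepsilon\partial_\varepsilon V^\circ-\zeta_0$, and for $\varepsilon\partial_{x^a}V^\circ-\zeta_a$.

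The cutoff factor equals $1$ on $\{|z|\le\frac12\varepsilon^{1/4}\}$. It stays bounded under repeated application of $\omega\nabla$, $\varepsilon\partial_\varepsilon$ and $\varepsilon\partial_{x^a}$. The three bounds above now prove the lemma for the cut-off bubble before normalization.

By the trace inequality, its $L^q$ norm is $1+o(\varepsilon)$. The derivatives $\varepsilon\partial_\varepsilon$ and $\varepsilon\partial_{x^a}$ of this norm equal $\int_{\partial\mathbb H}U_\varepsilon^{q-1}\zeta_j+o(1)=o(1)$, with $j<n$, and the corresponding second derivatives are bounded. So normalization preserves the estimates. ∎

Define $\ell=(\ell_0,\dots,\ell_n)$ by $\ell_j(h)=E(Z_j,h)$ for $j<n$ and $\ell_n(h)=S\int_{\partial M}V^{q-1}h$. Then $X=\ker\ell$. Lemma 1 and the equation of $U$ give
$$\ell_j(h)=E_0(\zeta_j,\chi h)+o(1)\|h\|\qquad(0\le j\le n). \tag{6}$$
In particular $\ell_j(Z_i)=N_{ij}+o(1)$. Consequently
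$$\mathrm{dist}(h,X)\le C|\ell(h)|,\qquad\|\lambda\cdot\ell\|\asymp|\lambda|\quad(\lambda\in\mathbb R^{n+1}). \tag{7}$$

**Lemma 2.** *We have $E_1(V)=o(\varepsilon^2)$, $E_2(V)=\varepsilon^2E_2(U)+o(\varepsilon^2)$, and*
$$J(V)=S+\varepsilon^2E_2(U)+o(\varepsilon^2),\qquad DJ(V)h=2E_1(V,h)+o(\varepsilon)\|h\|.$$
*In particular, $\|DJ(V)\|\le C\varepsilon$.*

*Proof.* For $k=1,2$,
$$|E_k(V)-\varepsilon^kE_k(U)|\le C[V+U_\varepsilon]_1[V-U_\varepsilon]_{k-1}=o(\varepsilon^2).$$
Also $E_1(U)=0$, because $U$ is radial in $z'$ and $\operatorname{tr}A=0$. The flat quotient is scale invariant and critical at $U_\varepsilon$, so $E_0(V)=S+O([V-U_\varepsilon]_0^2)=S+o(\varepsilon^2)$. The rest of $E(V)$ is $O([V]_1[V]_2)=o(\varepsilon^2)$. This gives the expansion of $J(V)$.

Next, $E(V,h)=E_0(V,\chi h)+E_1(V,h)+O([V]_2\|h\|)$. Since $[V-U_\varepsilon]_0=o(\varepsilon)$, the equation of $U$ gives $E_0(V,\chi h)=S\int_{\partial M}V^{q-1}h+o(\varepsilon)\|h\|$. Insert this in (1). Finally, $|E_1(V,h)|\le C[V]_1\|h\|\le C\varepsilon\|h\|$. ∎

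## 3. The correction

**Lemma 3.** *There are $\rho,c,C_0>0$ such that*
$$D^2J(u)[h,h]\ge c\|h\|^2-C_0|\ell(h)|^2\qquad(\|u-V\|\le\rho,\ h\in H^1(M)). \tag{8}$$
*On $\{v\in X:\|v\|\le\rho\}$ the function $J(V+v)$ has exactly one critical point $w$, its minimizer. It satisfies $\|w\|\le C\varepsilon$ and $[w]_1=o(\varepsilon)$.*

*Proof.* We use a logarithmic cutoff $\theta$ on $M$. It equals $0$ on $\{|z|\le\varepsilon^{1/5}\}$, equals $\pi/2$ outside $\{|z|<\varepsilon^{1/10}\}$, and is affine in $\log|z|$ in between. Then $\omega|\nabla\theta|=o(1)$, and $\theta=0$ on the supports of all the $Z_j$. By the product rule and Hardy's inequality,
$$\|\phi h\|^2=E(h,\phi^2h)+\int_M|\nabla\phi|^2h^2=E(h,\phi^2h)+o(1)\|h\|^2\qquad(\phi=\cos\theta,\ \sin\theta). \tag{9}$$

Let $h\in X$ and $f=h\cos\theta$, so that $f\in X$. Adding the two identities (9) gives $\|f\|^2\le(1+o(1))\|h\|^2$. The support of $f$ shrinks to $x$, so $E_0(f)=(1+o(1))\|f\|^2$. By Lemmas 1 and 2, (3) and (6),
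$$(q-1)J(V)\int_{\partial M}V^{q-2}h^2=(q-1)S\int_{\partial\mathbb H}U_\varepsilon^{q-2}f^2+o(1)\|h\|^2\le\Big(\frac n{n+2}+o(1)\Big)\|h\|^2 .$$
By (2), $D^2J(V)$ is uniformly positive on $X$. With (7) this gives (8) at $u=V$. Uniform continuity of $D^2J$ extends it to a fixed ball.

Thus $J(V+v)$ is uniformly convex on the ball in $X$ and has a unique minimizer $w$ there. From
$$0\ge J(V+w)-J(V)\ge-C\varepsilon\|w\|+\tfrac c2\|w\|^2$$
we get $\|w\|\le C\varepsilon$. So $w$ is interior, and by convexity it is the only critical point.

Finally, test criticality with $w\sin^2\theta$, which lies in $X$ and vanishes on the support of $V$. By (1) and homogeneity, $E(w,w\sin^2\theta)=O(|w|_q^q)=o(\varepsilon^2)$. Then (9) gives $\|w\sin\theta\|=o(\varepsilon)$. Hence
$$[w]_1\le C\varepsilon^{1/10}\|w\|+C\|w\sin\theta\|=o(\varepsilon).\qquad∎$$

From now on $W=V+w$. Thus $\Phi=W/|W|_q$ and $|W|_q=1+o(1)$.

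## 4. The virial identity

The vector fields $\xi_0=-\chi\,z\cdot\nabla$ and $\xi_a=-\varepsilon\chi\,\partial_a$ are tangent to $\partial M$. For $i<n$ put
$$Y_i=\xi_i+\tfrac1q\operatorname{div}_{z'}\xi_i,\qquad T_i^\tau=e^{\tau Y_i}.$$
On $\{|z|<r_0\}$ we have $Y_i=\Gamma_i$. The operator $T_i^\tau$ composes a function with the flow of $\xi_i$ and multiplies it by a smooth positive factor. On $\partial M$ this factor is the $q$-th root of the boundary Jacobian. So $T_i^\tau$ is a strongly continuous group on $H^1(M)$ that preserves $|\cdot|_q$.

After changing variables by the flow, $E(T_i^\tau f,T_i^\tau h)$ is the integral of a bilinear expression in $(f,\nabla f)$ and $(h,\nabla h)$ whose coefficients are smooth in $\tau$. We may therefore define, for all $f,h\in H^1(M)$,
$$P_i(f,h)=\frac d{d\tau}\Big|_{\tau=0}E(T_i^\tau f,T_i^\tau h).$$

Let $\mathbf a=\mu g^{-1}$ and $\mathbf b=c_n\mu\,\mathrm{Scal}_g$ be the principal and zeroth-order coefficients of $E$. On $\{|z|<r_0\}$ the flows are dilations and translations. There the coefficients of $P_0$ are $(z\cdot\nabla\mathbf a,\ 2\mathbf b+z\cdot\nabla\mathbf b)$, and those of $P_a$ are $\varepsilon(\partial_a\mathbf a,\partial_a\mathbf b)$. Outside this half-ball $\omega$ is bounded below. By (4), the linear part of $\mathbf a$ depends only on $t$. We conclude:

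**(P)** *The forms $P_0$ and $\varepsilon^{-1}P_a$ have weight $1$. The form $P_0-E_1-2E_2$ has weight $3$ when one argument is supported in $\{|z|<r_0\}$.*

**Lemma 4 (Pohozaev identity).** $\ \|DJ(W)\|\asymp\sum_{i<n}|P_i(W)|$.

*Proof.* Since $DJ(W)$ vanishes on $X$, we have $DJ(W)=\lambda\cdot\ell$ for some $\lambda\in\mathbb R^{n+1}$. By (7), $\|DJ(W)\|\asymp|\lambda|$. By (8), the function
$$L(u)=J(u)-\lambda\cdot\ell(u)+C_0|\ell(u-W)|^2$$
is convex on $\{\|u-V\|\le\rho\}$. It is critical at $W$, hence minimal there. Put $T_n^\tau u=e^\tau u$. For each $i\le n$, the function $\tau\mapsto L(T_i^\tau W)$ then has a local minimum at $\tau=0$.

The curve $T_i^\tau w$ is only known to be continuous in $H^1$, but $\ell(T_i^\tau w)$ is differentiable. To see this for $i<n$, write $Z_j=T_i^\tau(T_i^{-\tau}Z_j)$, and use $\int_{\partial M}V^{q-1}T_i^\tau w=\int_{\partial M}(T_i^{-\tau}V)^{q-1}w$. This gives
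$$\frac d{d\tau}\Big|_0\ell_j(T_i^\tau w)=\begin{cases}P_i(Z_j,w)-E(Y_iZ_j,w),&j<n,\\[2pt]-(q-1)S\int_{\partial M}V^{q-2}(Y_iV)\,w,&j=n.\end{cases}$$
By (5), $\|Y_iZ_j\|\le C$, so these derivatives are $O(\|w\|)=o(1)$. For $i=n$ they vanish, since $\ell(w)=0$. By Lemma 1 and (6),
$$N'_{ij}:=\frac d{d\tau}\Big|_0\ell_j(T_i^\tau W)=\ell_j(\Gamma_iV)+o(1)=N_{ij}+o(1).$$

So $L(T_i^\tau W)$ is differentiable at its local minimum $\tau=0$, and the penalty term has derivative zero there. We obtain
$$(N'\lambda)_i=\frac d{d\tau}\Big|_0J(T_i^\tau W)=\begin{cases}P_i(W)/|W|_q^2,&i<n,\\0,&i=n.\end{cases} \tag{10}$$
The lemma follows because $N$ is invertible. ∎

**Lemma 5 (virial identity).** *We have $P_i(W)=O(\varepsilon^2)$ for all $i<n$, and*
$$P_0(W)=2\big(J(W)-S\big)+o(\varepsilon^2).$$

*Proof.* By (P) and Lemmas 1–3,
$$\begin{aligned}
P_0(V)&=E_1(V)+2E_2(V)+O([V]_1[V]_2)=2\varepsilon^2E_2(U)+o(\varepsilon^2),\\
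P_0(V,w)&=E_1(V,w)+O([V]_2\|w\|)=E_1(V,w)+o(\varepsilon^2),\\
P_0(w)&=O([w]_1\|w\|)=o(\varepsilon^2).
\end{aligned}$$
Thus $P_0(W)=2\varepsilon^2E_2(U)+2E_1(V,w)+o(\varepsilon^2)$, which is $O(\varepsilon^2)$.

Since $D^2J$ is uniformly continuous, the trapezoid rule gives
$$J(W)-J(V)=\tfrac12\big(DJ(V)w+DJ(W)w\big)+o(\|w\|^2).$$
Here $DJ(W)w=0$. By Lemma 2,
$$J(W)-S=\varepsilon^2E_2(U)+E_1(V,w)+o(\varepsilon^2),$$
which proves the identity. Finally, (P) gives $|P_a(W)|\le C\varepsilon[W]_1\|W\|=O(\varepsilon^2)$. ∎

## 5. One test function

Define $B(f,h)=E_0(f,h)-(q-1)S\int_{\partial\mathbb H}U^{q-2}fh$.

Suppose that $\psi\in\dot H^1(\mathbb H)$ depends linearly on $A$ and that $E_0(\psi_\varepsilon,\zeta_j)=0$ for all $j$. Hardy's inequality and dominated convergence give $[(1-\chi)\psi_\varepsilon]_0+[\chi\psi_\varepsilon]_1=o(1)$. By (6) and (7), there is $\tilde\psi\in X$ with $\|\tilde\psi-\chi\psi_\varepsilon\|=o(1)$. Lemmas 1 and 2, formula (2) and Taylor's formula give
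$$DJ(V)\tilde\psi=2\varepsilon E_1(U,\psi)+o(\varepsilon), \tag{11}$$
$$J(V+\varepsilon\tilde\psi)=S+\varepsilon^2\big(E_2(U)+2E_1(U,\psi)+B(\psi)\big)+o(\varepsilon^2). \tag{12}$$

**Lemma 6.** $\ J(W)\le S-c|A|^2\varepsilon^2+o(\varepsilon^2)$ *and* $\|DJ(V)\|\ge c|A|^2\varepsilon-o(\varepsilon)$.

*Proof.* Put $I=\int_{\mathbb H}U^2$ and $\Lambda=|A|^2I/(n-1)$. Since $n\ge5$, all integrals below converge and no terms arise at infinity. As $U$ is harmonic,
$$\int t^2|\nabla U|^2=\tfrac12\int t^2\Delta(U^2)=I. \tag{13}$$

*The bubble.* Comparing quadratic terms in $\det(g^{ab})=\mu^{-2}$ gives $\operatorname{tr}G=(2|A|^2-\beta)t^2$. In particular $\operatorname{tr}G=0$ on $\{t=0\}$, so $\mathrm{Scal}_{\bar g}(x)=-\partial_a\partial_bG_{ab}$. On a minimal boundary, the Gauss and Riccati equations give $\mathrm{Scal}_g=\mathrm{Scal}_{\bar g}-2\partial_t^2\log\mu-|A|^2$. Hence
$$\mathrm{Scal}_g(x)=-\partial_a\partial_bG_{ab}-2\beta-|A|^2 .$$
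Direct differentiation gives the identity (compare [Br])
$$\partial_aU\,\partial_bU=c_n\,\partial_a\partial_b(U^2)+\frac{|\nabla U|^2}{2(n-1)}\,\delta_{ab}.$$
Insert it in $E_2(U)$, integrate by parts in $z'$, and use (13). The terms $\partial_a\partial_bG_{ab}$ cancel, and
$$E_2(U)=I\Big(\frac{2|A|^2-\beta}{2(n-1)}+\frac\beta2-c_n\big(2\beta+|A|^2\big)\Big)=\frac{6-n}4\,\Lambda. \tag{14}$$
This is Escobar's coefficient.

*Marques's perturbation.* Let $Q=A_{ab}z_az_b$ and
$$\varphi=A_{ab}z_a\partial_bU=-(n-2)\gamma\,Qs^{-n/2},\qquad\text{so that}\qquad\Delta\varphi=2A_{ab}\partial_a\partial_bU=-2n\varphi/s .$$
Multiply the identity $A_{ab}\partial_a\partial_bs^{-m}=4m(m+1)Qs^{-m-2}$ by $Q$ and integrate by parts twice:
$$\int Q^2s^{-m-2}\,dz'=\frac{|A|^2}{2m(m+1)}\int s^{-m}\,dz'.$$
Take $m=n-2$ and $m=n-1$, and use (13) with $|\nabla U|^2=(n-2)^2\gamma^2s^{1-n}$. This gives
$$\int\varphi^2=\frac{n-2}2\Lambda,\qquad-\int t^2\varphi\,\Delta\varphi=\Lambda .$$
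Integrating by parts once more,
$$E_1(U,t\varphi)=-\int t^2\varphi\,\Delta\varphi=\Lambda,\qquad E_0(t\varphi)=-\int t^2\varphi\,\Delta\varphi+\int\varphi^2=\frac n2\Lambda .$$

Take $\psi=-\frac2nt\varphi$. It vanishes on $\partial\mathbb H$. Therefore $B(\psi)=E_0(\psi)$, and $\psi_\varepsilon$ is $E_0$-orthogonal to the harmonic functions $\zeta_j$. We find $E_1(U,\psi)=-2\Lambda/n$ and
$$E_2(U)+2E_1(U,\psi)+B(\psi)=\Big(\frac{6-n}4-\frac2n\Big)\Lambda=-\frac{(n-2)(n-4)}{4n}\,\Lambda .$$
Now apply (11) and (12), together with $J(W)\le J(V+\varepsilon\tilde\psi)$. ∎

## 6. Proof of Theorem 1

For $x\in K$ and small $\varepsilon$, Lemmas 4–6 give
$$J(W)\le S-c\varepsilon^2,\qquad\|DJ(W)\|\asymp\varepsilon^2. \tag{15}$$
By evenness we may take $\sigma=1$. Decreasing $\rho$ if necessary, we have $r(u)\asymp\|DJ(V+v)\|$ by homogeneity. We also have $\|u-\Phi\|\asymp\|v-w\|$, because $\mathrm{ret}$ and its inverse $u\mapsto u/\!\int_{\partial M}V^{q-1}u-V$ are uniformly Lipschitz.

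**(a)** By (8) and the criticality of $w$,
$$c\|v-w\|^2\le DJ(V+v)(v-w),$$
so $\|v-w\|\le Cr(u)$. Also $\|DJ(V+v)-DJ(W)\|\le C\|v-w\|$. Together with (15), these two bounds give $r(u)\asymp\|v-w\|+\varepsilon^2$.

**(b)** We have $\mathrm{dist}(u,\mathcal B_0)\le\|u-V\|\le C(\|v-w\|+\varepsilon)$. Since $\|v-w\|$ is bounded, (a) bounds this by $Cr(u)^{1/2}$. If $J(u)\ge S$, then (15) and the criticality of $w$ give
$$c\varepsilon^2\le J(V+v)-J(W)\le C\|v-w\|^2 .$$
So $\varepsilon\le Cr(u)$, and the linear estimate follows.

**(c)** Take $K=\{x\}$. By (15) and Lemma 3, $J(\Phi)<S$, $r(\Phi)\asymp\varepsilon^2$ and $\|\Phi-V\|\le C\varepsilon$.

To bound $\mathrm{dist}(\Phi,\mathcal B_0)$ from below, it suffices to consider $V'=V_{x',\varepsilon'}$ and $\sigma'=\pm1$ with $\|\Phi-\sigma'V'\|\le\varepsilon$. Then $|V-\sigma'V'|_q=O(\varepsilon)$. So $\sigma'=1$, and both $\int_{\partial M}V^{q-1}V'$ and $\int_{\partial M}(V')^{q-1}V$ are at least $\frac12$.

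By (5), $\sup V\le C\varepsilon^{-\alpha}$ and $\int_{\partial M}V^{q-1}\le C\varepsilon^\alpha$, and likewise for $V'$. Hence $\varepsilon'\asymp\varepsilon$. The two supports meet, so $x'\to x$ as $\varepsilon\to0$. Lemma 6 now gives $\|DJ(V')\|\ge c\varepsilon$, whereas $\|DJ(\Phi)\|\le C\varepsilon^2$. Since $DJ$ is Lipschitz, $\|\Phi-V'\|\ge c\varepsilon$.

For the second family, fix a smooth $\phi\ne0$ supported outside a collar that contains the supports of all members of $\mathcal B_0$. Let $v_\varepsilon=R\varepsilon\phi$ with $R$ a large constant. Then $v_\varepsilon\in X$ and $u_\varepsilon=V+v_\varepsilon\in\mathcal S$. By disjointness of supports and Lemma 2,
$$J(u_\varepsilon)=J(V)+R^2\varepsilon^2\|\phi\|^2\ge S,\qquad\mathrm{dist}(u_\varepsilon,\mathcal B_0)=R\varepsilon\|\phi\| .$$
Finally, $r(u_\varepsilon)\le C\varepsilon$ by (a), and $r(u_\varepsilon)\ge c\varepsilon$ by (b). ∎

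## 7. Complement: the exact coefficient

The same lemmas give a short proof of the expansion in [MS, Theorem 2].

**Theorem 2.** *Uniformly in $x\in\partial M$,*
$$J(\Phi)=S+S\kappa_n|A|^2\varepsilon^2+o(\varepsilon^2),\qquad\partial_\varepsilon J(\Phi)=2S\kappa_n|A|^2\varepsilon+o(\varepsilon),$$
*where*
$$\kappa_n=-\frac{(n-2)(n^2-2n-2)}{2(n-1)^2(n+1)(n-3)(n-4)}.$$

*Proof.* Take the unitary Fourier transform in $z'$, with dual variable $\xi$ and $k=|\xi|$. Since $U$ is a multiple of a shifted fundamental solution, $\hat U$ is a constant multiple of $k^{-1}e^{-k(1+t)}$.

Under the probability measure $I^{-1}\hat U^2\,d\xi\,dt$, the variables $\xi/k$, $\tau=2kt$ and $\nu=2k$ are independent. The first is uniform on the sphere. The other two have densities proportional to $e^{-\tau}$ and $\nu^{n-5}e^{-\nu}$. Write $\langle\cdot\rangle$ for the mean, and put $\Theta=A_{ab}\xi_a\xi_b/k^2$. Then
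$$\langle\Theta^2\rangle=\frac{2|A|^2}{n^2-1},\qquad S=E_0(U)=I\langle\nu^2/2\rangle=\tfrac12(n-3)(n-4)I. \tag{16}$$

*The corrector.* Define $\psi$ by
$$\hat\psi=-\Theta\,p\,\hat U,\qquad p=\frac12\Big(kt^2+t+\frac1k\Big)+\frac{n+2k}{4(n-1)}.$$
It has finite energy because $kp$ and $\partial_tp$ are polynomials in $\tau$ and $\nu$. Its angular dependence in $z'$ is a spherical harmonic of degree two, so $\psi_\varepsilon$ is $E_0$-orthogonal to all $\zeta_j$.

We claim that $B(\psi,\cdot)=-E_1(U,\cdot)$. Since $(q-1)SU^{q-2}=n/s$ on the boundary, this means
$$-\Delta\psi=2tA_{ab}\partial_a\partial_bU\ \text{ in }\mathbb H,\qquad(1+|z'|^2)(-\partial_t\psi)=n\psi\ \text{ on }\partial\mathbb H .$$
The first equation is $-\partial_t^2p+2k\,\partial_tp=2k^2t$, which holds. After removing a constant factor, the second is
$$(1-\Delta_\xi)\big(\Theta\,(n+2k)e^{-k}\big)=n\,\Theta\Big(2+\frac nk+\frac{2(n-1)}{k^2}\Big)e^{-k}.$$
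This follows from $\Delta_\xi(\Theta f(k))=\Theta\big(f''+\frac{n-2}kf'-\frac{2(n-1)}{k^2}f\big)$. No singular term arises at $\xi=0$, since the function is bounded, its gradient is $O(1/k)$, and $n-1\ge3$. The claim is proved.

By Plancherel's theorem,
$$-E_1(U,\psi)=I\langle\Theta^2\rangle\Big\langle\frac{\tau^3}8+\frac{\tau^2}4+\frac\tau2+\frac{\tau\nu(n+\nu)}{8(n-1)}\Big\rangle=\frac{(2n-1)(n+2)}{4(n^2-1)}\,\Lambda. \tag{17}$$

*The value.* For $h\in X$ write $\chi h=f_\varepsilon$. As in (11) and (12),
$$DJ(V+\varepsilon\tilde\psi)h=2\varepsilon\big(E_1(U,f)+B(\psi,f)\big)+o(\varepsilon)\|h\|=o(\varepsilon)\|h\|.$$
By convexity,
$$0\le J(V+\varepsilon\tilde\psi)-J(W)\le DJ(V+\varepsilon\tilde\psi)(\varepsilon\tilde\psi-w)=o(\varepsilon^2).$$
So (12) gives $J(W)=S+\varepsilon^2(E_2(U)+E_1(U,\psi))+o(\varepsilon^2)$. By (14), (16) and (17), the coefficient of $S|A|^2\varepsilon^2$ is
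$$\frac{6-n}{2(n-1)(n-3)(n-4)}-\frac{(2n-1)(n+2)}{2(n-1)^2(n+1)(n-3)(n-4)}=\kappa_n .$$

*The derivative.* The pair $(W,\lambda)$ solves $DJ(W)=\lambda\cdot\ell$ and $\ell(W-V)=0$. By (7) and (8) the linearization is invertible, so $W$ is $C^1$ in $\varepsilon$. Let a dot denote $\varepsilon\partial_\varepsilon$. Differentiating the constraint gives
$$\varepsilon\partial_\varepsilon J(W)=\lambda\cdot\ell(\dot W)=\lambda\cdot\big(\ell(Z_0)-\dot\ell(w)\big).$$
Here $\|\dot\ell\|\le C$ by Lemma 1, and $\lambda=O(\varepsilon^2)$ by Lemmas 4 and 5. So the right side is $(N\lambda)_0+o(\varepsilon^2)$. By (10) and Lemma 5, it equals $2(J(W)-S)+o(\varepsilon^2)$. ∎
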